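\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{\Delta}
\newcommand{\DDo}{\overline{\Delta}}
\newcommand{\cpc}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Shrinking condensers by elementary test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Arcozzi's theorems on the condenser formed by a closed
subset of the unit circle and a concentric disc whose radius tends to one: the
capacity blows up, it does so at no uniform rate, and it is comparable to a
dyadic capacity. The proofs are independent of each other and use neither
extremal functions nor equilibrium measures. The second one also gives the best
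constant, and with it the estimate conjectured by Arcozzi.
\end{abstract}

\section{Introduction}
Write $\DD$ for the unit disc, $\TT$ for the unit circle, and
$D(u)=\int_\DD|\nabla u|^2$ for the Dirichlet integral. For a closed set
$E\subseteq\TT$ and $0<r<1$, the \emph{condenser} with plates $E$ and
$\DDo(0,r)=\{|z|\le r\}$ has \emph{capacity}
\begin{equation}\label{def}
C_r(E)=\inf\Big\{D(u):\ u\in C^1(\DD),\ u\le0\text{ on }\DDo(0,r),\
\lim_{t\to1}u(t\zeta)\in[1,+\infty]\text{ for }\zeta\in E\Big\}.
\end{equation}
As in \cite{A}, we put $\cpc(E)=C_{1/2}(E)$. The largest value of this quantity
is $\kappa:=\cpc(\TT)=2\pi/\log2$.

Answering a question of Sundberg, Arcozzi \cite{A} described what happens to
$C_r(E)$ when the plates approach each other. His two main theorems are the
following.

\begin{theorem}\label{positive}
If $E\subseteq\TT$ is closed and $\cpc(E)>0$, then $C_r(E)\to+\infty$ as
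$r\to1^-$.
\end{theorem}

The value of $\cpc(E)$ gives no control on the speed of divergence.

\begin{theorem}\label{negative}
Let $0<\epsilon<\kappa$. For every $r\in(0,1)$ there is a closed set
$E\subseteq\TT$ such that
$$
\cpc(E)=\epsilon\qquad\text{and}\qquad
C_r(E)\le\frac{\kappa\epsilon}{\kappa-\epsilon}.
$$
\end{theorem}

In \cite{A}, Theorem \ref{negative} is proved for small $\epsilon$ and with an
unspecified constant. The constant above is the best one, since our argument
also solves the underlying extremal problem.

\begin{theorem}\label{sharp}
For $0<\epsilon<\kappa$ and $1/2<r<1$,
$$
\inf\{C_r(E):\ \cpc(E)=\epsilon\}
=\Big(\frac1\epsilon-\frac{\log 2r}{2\pi}\Big)^{-1}.
$$
\end{theorem}

If $\epsilon=\kappa-\delta$, the right hand side is
$$
\frac{\epsilon}{\delta/\kappa+\epsilon\log(1/r)/2\pi}
\approx\frac{\kappa-\delta}{(1-r)+\delta}.
$$
(The symbols $\approx$ and $\lesssim$ hide absolute constants only.) This is
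Conjecture 3 of \cite{A}, once the $r$ printed in its denominator is read as the
distance $1-r$ between the plates, in agreement with the tree formula that
motivates it.

The proofs in \cite{A} first solve the two problems on a dyadic tree, by means
of equilibrium measures and a recursion for capacities. They then return to the
disc through a comparison theorem for condensers, which rests on a localization
lemma and on an adaptation of the theorem of Benjamini and Peres \cite{BP} (see
also \cite{ARSW}). In Section \ref{disc} we stay in the disc. Theorem
\ref{positive} comes from averaging two test functions, and Theorem
\ref{negative} from cutting one test function along a circle. The comparison
theorem is thus no longer needed. As it has its own interest, we give it a short
proof from first principles in Section \ref{tree}.

Several of the ideas have a history. V\"ais\"al\"a \cite{V} showed that the
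capacity of a compact set relative to its own $t$-neighbourhood, if positive,
blows up as $t\to0$. Heikkala showed that it can do so arbitrarily slowly (see
the last section of \cite{NRV}), and quantitative bounds are in \cite{L}. In
those works the second plate closes in on the set from every side. Convexity of
the energy is the known mechanism behind such blow-up, compare
\cite[Chapter 2]{HKM}, and our proof of Theorem \ref{positive} is an elementary
instance of it. Evenly distributed sets are used in \cite{A} on the tree, and it
is remarked there that Haliste's result \cite{H}, based on Dubinin's
desymmetrization, gives another route to Theorem \ref{negative}. We use such sets
too, but replace desymmetrization by the classical length--area choice of a good
circle. The lower bound in Theorem \ref{sharp} is Gr\"otzsch's inequality
\cite[Chapter 4]{Ah}. None of the results just mentioned is used without proof.

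\section{Capacities in the disc}\label{disc}
\paragraph{Test functions.}
Call $u$ \emph{admissible for} $(E,r)$ if it is nonnegative and Lipschitz on
$\DDo$, vanishes on $\DDo(0,r)$, and is at least $1$ on $E$. Then $C_r(E)$ is
the infimum of $D(u)$ over admissible functions. This is a routine change of
definition, which we check in Lemma \ref{classes} at the end of the article.

Clearly $C_r(E)$ increases with $r$ and with $E$. It is subadditive in $E$,
because the gradient of a finite maximum of Lipschitz functions agrees, at almost
every point, with the gradient of one of them. Finally, if $u=0$ on
$\DDo(0,1/2)$ and $u\ge m\ge0$ on the circle $|z|=\rho>1/2$, the Cauchy--Schwarz
inequality along each radius gives
\begin{equation}\label{radial}
m^2\le\frac{\log2\rho}{2\pi}\int_{|z|<\rho}|\nabla u|^2 .
\end{equation}
Equality holds for $u=\log^+(2|z|)$ and $m=\log2\rho$, whence the value of
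$\kappa$.

\paragraph{Blow-up.}
Test functions living at very different scales are almost orthogonal, so
averaging two of them almost halves the energy.

\medskip
\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that $L=\lim_{r\to1}C_r(E)=\sup_rC_r(E)$ is finite. Fix $r$, and fix $u$
admissible for $(E,r)$. For $r<s<1$, take $v_s$ admissible for $(E,s)$ with
$D(v_s)\le L+1-s$. The function $(u+v_s)/2$ is admissible for $(E,r)$, and
$\nabla v_s=0$ on $|z|<s$. Hence
$$
4C_r(E)\le D(u)+D(v_s)+2D(v_s)^{1/2}\Big(\int_{s<|z|<1}|\nabla u|^2\Big)^{1/2}.
$$
Letting $s\to1$ we get $4C_r(E)\le D(u)+L$. Taking the infimum over $u$ and then
letting $r\to1$, we get $4L\le2L$. So $L=0$, contrary to $L\ge\cpc(E)>0$.
\end{proof}

\paragraph{Absence of a rate.}
Call a set \emph{$N$-symmetric} if it is invariant under rotation by $2\pi/N$.

\begin{lemma}\label{exist}
For $N\ge1$ and $0<\epsilon<\kappa$ there is a closed $N$-symmetric set
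$E\subseteq\TT$ with $\cpc(E)=\epsilon$.
\end{lemma}
\begin{proof}
An arc of length $h<1/2$ containing $\zeta$ has capacity at most
$2\pi/|\log2h|$: test with $\log(2|z-\zeta|)/\log 2h$, truncated to $[0,1]$.
Let $E_t=\{\zeta\in\TT:\ |\arg\zeta^N|\le t\}$ for $0\le t\le\pi$. The set
$E_{t+h}$ is obtained from $E_t$ by adding $2N$ arcs of length $h/N$. By
monotonicity and subadditivity, $\cpc(E_t)$ is continuous in $t$, and it goes
from $0$ to $\kappa$.
\end{proof}

\begin{lemma}\label{cut}
Let $1/2\le r<s<1$, and let $E\subseteq\TT$ be closed and $N$-symmetric, with
$\cpc(E)>0$. Then
\begin{equation}\label{key}
\frac1{\cpc(E)^{1/2}}\le
\Big(\frac{\log2s}{2\pi}+\frac1{C_r(E)}\Big)^{1/2}
+\frac1N\Big(\frac{2\pi}{\log(s/r)}\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ be admissible for $(E,1/2)$. Averaging over the $N$ rotations preserves
admissibility and does not increase $D(u)$, so we may assume that $u$ is
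invariant under them. In polar coordinates $z=te^{i\theta}$ we have
$\int_r^s\int_0^{2\pi}u_\theta^2\,d\theta\,dt/t\le D(u)$. Hence there is
$\rho\in(r,s)$ such that $\int_0^{2\pi}u_\theta^2\,d\theta\le D(u)/\log(s/r)$ on
the circle $|z|=\rho$. Let $m$ and $M$ be the minimum and maximum of $u$ on this
circle, and let $D_{\rm in}$ and $D_{\rm out}$ be the parts of $D(u)$ inside and
outside it. Then
$$
m\le\Big(\frac{D_{\rm in}\log2s}{2\pi}\Big)^{1/2},\qquad
M-m\le\frac1N\Big(\frac{2\pi D(u)}{\log(s/r)}\Big)^{1/2},\qquad
1-M\le\Big(\frac{D_{\rm out}}{C_r(E)}\Big)^{1/2}.
$$
The first inequality follows from (\ref{radial}). The second holds because
$M-m\le\frac1N\int_0^{2\pi}|u_\theta|\,d\theta$, by periodicity. The third is
trivial if $M\ge1$. If $M<1$, it holds because the function equal to
$(u-M)^+/(1-M)$ outside the circle and to $0$ inside is admissible for $(E,r)$.

Add the three inequalities, and apply Cauchy--Schwarz to the sum of the first
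and third, using $D_{\rm in}+D_{\rm out}=D(u)$. We find that $D(u)^{-1/2}$ is at
most the right hand side of (\ref{key}). Now let $D(u)\to\cpc(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
By monotonicity in $r$ we may assume that $r\ge1/2$. Fix $s\in(r,1)$, and let
$F_N$ be an $N$-symmetric set of capacity $\epsilon$, as in Lemma \ref{exist}.
By Lemma \ref{cut},
\begin{equation}\label{limit}
\liminf_{N\to\infty}\frac1{C_r(F_N)}\ge\frac1\epsilon-\frac{\log2s}{2\pi}
>\frac1\epsilon-\frac1\kappa .
\end{equation}
Take $E=F_N$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Letting $s\to r$ in (\ref{limit}) gives the upper bound for the infimum. For the
lower bound, let $\cpc(E)=\epsilon$, let $v$ be admissible for $(E,r)$, and let
$w$ be $\log(2|z|)/\log2r$, truncated to $[0,1]$. Put $a=1/D(v)$ and
$b=1/D(w)=(\log2r)/2\pi$. The gradients of $v$ and $w$ live on opposite sides of
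the circle $|z|=r$. So the function $(av+bw)/(a+b)$, which is admissible for
$(E,1/2)$, has energy $1/(a+b)$. Thus $a+b\le1/\epsilon$, that is,
$D(v)\ge(1/\epsilon-b)^{-1}$.
\end{proof}

\section{Disc capacities vs.\ tree capacities}\label{tree}
\paragraph{The tree.}
Let $T$ be the tree of closed dyadic subintervals $I$ of $[0,1]$, where $I$ has
\emph{level} $k$ if $|I|=2^{-k}$. Its boundary $\partial T$ is the compact space
of chains $\omega=(I_0\supset I_1\supset\cdots)$, with $I_k$ of level $k$. Put
$\Lambda(\omega)=e^{2\pi ix}$, where $\{x\}=\bigcap_k I_k$. For a closed set
$F\subseteq\partial T$, the dyadic condenser capacity $\cpc^T_n(F)$ of \cite{A}
is the infimum of $\sum_{I\in T}\varphi(I)^2$ over all $\varphi:T\to[0,\infty)$
such that
\begin{equation}\label{adm}
\varphi=0\text{ on levels less than }n,\qquad
\sum_k\varphi(I_k)\ge1\text{ for every }(I_k)\in F.
\end{equation}
The following is Theorem 8 of \cite{A}. It applies to every closed
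$E\subseteq\TT$, with $F=\Lambda^{-1}(E)$.

\begin{theorem}\label{comparison}
Let $F\subseteq\partial T$ be closed, $E=\Lambda(F)$, $n\ge1$ and $r=1-2^{-n}$.
Then $C_r(E)\approx\cpc^T_n(F)$.
\end{theorem}

\paragraph{From the disc to the tree.}
We take differences along the edges of $T$, as in \cite{A}, but of averages
rather than of point values. Let $u$ be admissible for $(E,r)$, and put
$U(x,y)=u((1-y)e^{2\pi ix})$ on $[0,1]^2$. Since $U=0$ for $y\ge2^{-n}$, in
particular for $y\ge1/2$, we have $\iint|\nabla U|^2\approx D(u)$. For $I$ of
level at least $n$, let $m(I)$ be the mean of $U$ on the square
$I\times[|I|,2|I|]$. It is $0$ at level $n$. Set $\varphi=0$ up to level $n$,
and at higher levels set
$$
\varphi(I)=|m(I)-m(I')|,\qquad I'\text{ the parent of }I.
$$
Along a chain $\omega\in F$ we have $m(I_k)\to u(\Lambda(\omega))\ge1$, so
(\ref{adm}) holds by telescoping. The squares attached to $I$ and $I'$ lie in the
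rectangle $R_I=I'\times[|I|,4|I|]$, and each fills at least a sixth of it. By the
Poincar\'e inequality, which is scale invariant in this form,
$\varphi(I)^2\lesssim\iint_{R_I}|\nabla U|^2$. Almost every point lies in at most
four of the $R_I$, so $\sum\varphi(I)^2\lesssim D(u)$. Hence
$\cpc^T_n(F)\lesssim C_r(E)$.

\paragraph{From the tree to the disc.}
This is the harder direction in \cite{A}. We avoid localization by adding
cutoff functions only along chains, where their gradients do not overlap, and
then taking a maximum. Let $\hat I$ be the arc $\{e^{2\pi ix}:x\in I\}$, and
define on $\DDo$
$$
\beta_I(z)=2-\frac{2\dist(z,\hat I)}{|I|},\quad\text{truncated to }[0,1].
$$
This function is $1$ within distance $|I|/2$ of $\hat I$, it is $0$ at distance
$|I|$ or more, and $|\nabla\beta_I|\le2/|I|$. Hence $D(\beta_I)\lesssim1$. If
$J\subsetneq I$, then $|J|\le|I|/2$, so $\beta_I=1$ wherever $\beta_J>0$.
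Therefore, almost everywhere, at most one of $\nabla\beta_I$ and $\nabla\beta_J$
is nonzero.

Let $\varphi$ satisfy (\ref{adm}). By compactness of $F$, there is $p$ such that
$\sum_{k\le p}\varphi(I_k)>1/2$ for every chain in $F$. For $J$ of level $p$, put
$$
u_J=\sum_{I\supseteq J}\varphi(I)\beta_I,\qquad\text{and let}\qquad u=2\max_Ju_J .
$$
Then $u\ge1$ on $E$. Also $u=0$ on $\DDo(0,r)$, since only intervals with
$|I|\le2^{-n}$ contribute. So $u$ is admissible for $(E,r)$. Almost everywhere,
$$
|\nabla u|^2\le4\max_J|\nabla u_J|^2
=4\max_J\sum_{I\supseteq J}\varphi(I)^2|\nabla\beta_I|^2
\le4\sum_{I\in T}\varphi(I)^2|\nabla\beta_I|^2 .
$$
Integrating, $D(u)\lesssim\sum\varphi(I)^2$. Hence $C_r(E)\lesssim\cpc^T_n(F)$,
and Theorem \ref{comparison} is proved.

\paragraph{The two classes of test functions.}
It remains to carry out the standard approximation announced in Section
\ref{disc}.

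\begin{lemma}\label{classes}
The infimum in (\ref{def}) equals the infimum of $D(u)$ over the functions
admissible for $(E,r)$.
\end{lemma}
\begin{proof}
Given an admissible $u$, extend it to a Lipschitz function on the plane and
mollify. This gives smooth $u_j$ with $\eta_j=\max_{\DDo}|u_j-u|\to0$ and
$D(u_j)\to D(u)$. For large $j$, the function $(u_j-\eta_j)/(1-2\eta_j)$
competes in (\ref{def}).

Conversely, let $u$ compete in (\ref{def}), with $D(u)<\infty$, and let $f$ be
its truncation to $[0,1]$. For $0<t<1$, the dilates $f_t(z)=f(tz)$ are Lipschitz
on $\DDo$, vanish on $\DDo(0,r)$, and satisfy $D(f_t)\le D(u)$. As $t\to1$, we
have $f_t\to1$ pointwise on $E$, and $D(f_t-f)\to0$ by the continuity of
dilations in $L^2$. Given $0<\eta<1$, choose $t_k\uparrow1$ with
$\sum_kD(f_{t_{k+1}}-f_{t_k})^{1/2}<\eta$. The Lipschitz functions
$$
w_j=f_{t_1}+\sum_{k<j}|f_{t_{k+1}}-f_{t_k}|\ \ge\ f_{t_j}
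$$
increase with $j$. By compactness of $E$, one of them exceeds $1-\eta$ on all of
$E$. Then $w_j/(1-\eta)$ is admissible, and its energy is at most
$(D(u)^{1/2}+\eta)^2/(1-\eta)^2$. Let $\eta\to0$.
\end{proof}

\end{document}
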